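\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Scoring Auctions versus Full Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a quasilinear scoring auction, a seller can compute his equilibrium bid from two moments. When costs are multidimensional, however, these auctions are generally suboptimal and the optimal mechanism is not known. I bound what the buyer gives up by using them. For every log-concave distribution of costs, in any dimension, and for every continuous valuation of quality, some quasilinear first-score auction with $N\ge en+4$ sellers gives the buyer at least the entire first-best surplus of a market with $n$ sellers. It therefore does at least as well as every $n$-seller mechanism. With no additional sellers, such an auction gives her the first-best surplus of the market in which each seller is present with probability $1/e$. The constant $e$ cannot be improved in either statement, even if the buyer may use arbitrary Bayesian mechanisms. The scoring rule solves a convex program that matches the distribution of the winning quality to a target.
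\end{abstract}

\section{Introduction}

What does a buyer lose by insisting on an auction that sellers can understand? In procurement, the leading simple format is the quasilinear scoring auction. The buyer announces a monetary score for each quality level, subtracts the asking price, and awards the contract to the best offer. \citet{feffer} makes its simplicity precise. In his model, equilibrium bids in a first-score auction depend either on two moments of the cost distribution or on infinitely many, and quasilinear rules are of the first kind. His analysis identifies the auctions that can be played with coarse beliefs. It leaves open whether any of them serves the buyer well.

With one dimension of private information, \citet{che} shows that a suitably distorted quasilinear rule is optimal under standard conditions. This conclusion fails once a seller privately knows both a fixed and a marginal cost. \citet{ac10} solve that problem when each cost takes two values, and they evaluate scoring auctions against the optimum numerically. For continuous multidimensional types there is no general solution to compare with.

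I avoid this obstacle by using a more demanding benchmark: the payoff of a buyer who observes all costs and keeps all the surplus. Following \citet{bk}, I measure the distance to the benchmark in numbers of sellers.

\textbf{Results.} Suppose that costs are linear in a type with a log-concave density. Examples include correlated normal types, uniform types on a convex body, and types with independent log-concave components. The number of attributes, the compact set of feasible qualities, and the buyer's continuous valuation are unrestricted.

Theorem \ref{thm:bk} states that a quasilinear first-score auction with $N\ge en+4$ sellers gives the buyer at least her full-information payoff with $n$ sellers. Theorem \ref{thm:thin} holds the number of sellers fixed. It states that such an auction gives her at least the full-information payoff of a market in which each seller appears with probability $1/e$. Neither bound depends on the dimension. There are environments in which no mechanism with $N\le en$ sellers meets the first benchmark, and environments in which no mechanism exceeds the second. So the least number of sellers that always suffices is determined up to an additive constant. Moreover, mechanisms that rely on precise common beliefs cannot improve the factor $e$ obtained with two moments.

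These results do not follow from reducing the auction to one-dimensional pseudotypes. A pseudotype is a convex function of the type, and its upper tail can be heavy over an arbitrarily long range. Even with two uniform cost parameters, scoring bids by the buyer's true preferences can require unboundedly many sellers, whatever reserve she sets. She has to distort the score of each quality separately, and each distortion changes the choices of all types.

The proof has three steps. First, I establish a multiproduct form of Gr\"unbaum's inequality that allows for a random outside option. Second, I choose the scoring rule to reproduce the benchmark's distribution of winning qualities, and I apply the inequality with a seller's strongest rival as the outside option. Third, I show that the second-highest pseudotype covers the term this leaves over. For Theorem \ref{thm:bk}, the last step uses the \emph{lower} tail of the pseudotype, which stays log-concave under every quasilinear rule.

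\textbf{Related literature.} The equilibrium analysis of quasilinear scoring auctions with multidimensional types is due to \citet{ac08}, and its interpretation through coarse beliefs is due to \citet{feffer}. I take both as given. The closest work on performance is \citet{ac10}. Their yardstick is the gain over the efficient auction, which differs from mine. \citet{afhh} give approximately optimal mechanisms for a class of multidimensional environments that includes the award of a single contract. Those mechanisms are assembled from optimal single-agent lottery menus and are not scoring auctions. \citet{yin} characterizes the optimal multi-item auction for independent uniform values. Its scores are virtual values attached to reported types, whereas the scores here evaluate contracts.

Multidimensional versions of the Bulow--Klemperer theorem begin with \citet{eden}. For additive bidders with independent regular values, the number of extra bidders that separate sales require grows with the number of items \citep{drwx}. The closest result to Theorem \ref{thm:bk} is that of \citet{bcflw}. They obtain bounds linear in $n$ under strong regularity, some of them against the first best, by selling items separately. Procurement does not separate in this way, because one contract is awarded, qualities are substitutes, and their costs are correlated. On the other hand, the auctions in that literature are typically independent of the distribution, while my scoring rule is tailored to it, as in \citet{che}.

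With a single quality, my theorems reduce to statements about one-dimensional monotone hazard rate distributions of the kind found in \citet{dry} and \citet{bcflw}. I claim no novelty for that case or for the exponential example that shows sharpness. The proofs borrow the log-concavity of discrete-choice demand from \citet{cn}, the monotonicity of inverse demand for substitutes from \citet{bgh}, and the standard convex program for inverting market shares \citep[see][]{galichon}.

\section{Model}\label{sec:model}

\subsection{The Designer}

A buyer awards at most one contract. A contract specifies a price $p\in\R$ and a quality $q$ in a nonempty compact set $Q\subset\R^d$. Her payoff is $V(q)-p$, where $V$ is continuous, and it is zero if she does not buy. The set $Q$ may be finite, and $V$ need not be concave or monotone.

\begin{definition}
A \textbf{markdown} is a lower semicontinuous function $P:Q\to[0,\infty]$ that is not identically infinite. It defines the quasilinear scoring rule
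\[\Phi(p,q)=V(q)-P(q)-p.\]
In the associated \textbf{first-score auction}, each seller bids a contract or stays out. Bids with negative scores are rejected. The remaining bid with the highest score wins and is executed as submitted, with ties broken uniformly.
\end{definition}

Setting $P(q)=\infty$ excludes quality $q$. A constant markdown scores bids by the buyer's true preferences and imposes a reserve.

\subsection{Participants}

There are $N\ge2$ risk-neutral sellers, each with outside option zero. A seller privately knows his type $\theta=(m,f)\in\R^d\times\R$, and supplying quality $q$ costs him $m\cdot q+f$. Types are drawn independently from a density $g$. The cost structure of \citet{feffer} is the case $d=1$, after his $q^\eta$ is relabeled as $q$. The model also covers any finite list of designs with separate private costs: let $Q$ consist of the origin and the unit vectors.

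\begin{assumption}\label{as:lc}
The density $g$ is log-concave.
\end{assumption}

I maintain this assumption except where I say otherwise. It implies that $\theta$ has a finite mean. I will use the theorem of \citet{prekopa}: if $k(y,z)\ge0$ is jointly log-concave, then $y\mapsto\int k(y,z)\,dz$ is log-concave.

Write $s(q,\theta)=V(q)-m\cdot q-f$ for the surplus from a contract, and let $S(\theta)=\max_q s(q,\theta)$. The \textbf{first-best surplus} with $n$ sellers is
\[\FB_n=\E\Big[\max_{i\le n}S(\theta_i)^+\Big],\qquad \FB_0=0.\]
Let $\OPT_n$ be the supremum of the buyer's payoff over all Bayesian incentive compatible and interim individually rational mechanisms with $n$ sellers. Individual rationality gives $\OPT_n\le\FB_n$.

\subsection{Solution Concept}

Fix a markdown $P$. A seller's \textbf{pseudotype} is the highest score he can offer without a loss:
\[u(\theta)=\max_{q\in Q}\,[s(q,\theta)-P(q)].\]
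Let $q_P(\theta)$ be a maximizer, and let $F$ be the distribution function of $u(\theta)$. Write $u_i=u(\theta_i)$, and let $u_{(2)}$ be the second-highest of $u_1,\dots,u_N$. The hurdle facing seller $1$ is
\[\tau=\max\{0,u_2,\dots,u_N\}.\]

\begin{lemma}\label{lem:eq}
Parts (a) and (b) hold for any density with a finite mean.
\begin{enumerate}
\item[(a)] The maximizer $q_P(\theta)$ is almost surely unique, and $F$ is continuous.
\item[(b)] There is a symmetric Bayes--Nash equilibrium in which type $\theta$ bids quality $q_P(\theta)$ and score
\begin{equation}\label{eq:bid}
\frac{\E[\tau\,\I\{\tau\le u(\theta)\}]}{\E[\I\{\tau\le u(\theta)\}]}.
\end{equation}
He stays out if $u(\theta)\le0$ or if the denominator is zero. The buyer's payoff is
\begin{equation}\label{eq:pay}
\begin{aligned}
\Pi_N(P)&=N\,\E\big[(P(q_P(\theta_1))+\tau)\,\I\{u_1>\tau\}\big]\\
&=N\,\E\big[P(q_P(\theta_1))\,\I\{u_1>\tau\}\big]+\E\,u_{(2)}^+.
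\end{aligned}
\end{equation}
\item[(c)] Under Assumption \ref{as:lc}, $F$ and the distribution function of $\tau$ are log-concave, and $\Pi_N$ attains its supremum over markdowns.
\end{enumerate}
\end{lemma}

The two expectations in \eqref{eq:bid} are means of bounded functions of the strongest rival's type, and these functions do not depend on $g$ once the rule is announced. With two sellers, this is a $2$-moment strategy in the sense of \citet{feffer}. With more, it is the extension to the strongest rival that he proposes.\footnote{Feffer works with smooth scoring rules and no reserve. My rules have a reserve and need not be smooth. Lemma \ref{lem:eq} gives the two-moment property directly, so I do not use his characterization.} The second-score auction with the same rule, in which the winner need only deliver the greater of zero and the second-highest score, yields the same payoff in dominant strategies.

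\section{Guarantees}\label{sec:results}

My main result says that a constant factor more competition is worth as much to the buyer as full information.

\begin{theorem}\label{thm:bk}
Let $n\ge1$ and $N\ge en+4$. For every $d$, $Q$, $V$ and log-concave $g$, there is a markdown $P$ such that
\[\Pi_N(P)\ge\FB_n\ge\OPT_n.\]
\end{theorem}

The second result applies when the buyer cannot recruit.

\begin{theorem}\label{thm:thin}
Let $N\ge2$, and let $B$ be binomial with $N$ trials and success probability $1/e$. For every $d$, $Q$, $V$ and log-concave $g$, there is a markdown $P$ such that
\[\Pi_N(P)\ge\E[\FB_B].\]
\end{theorem}

The best of the $N$ sellers survives the thinning with probability $1/e$, so $\E[\FB_B]\ge\FB_N/e$. The guarantee is much stronger than this ratio when sellers are close substitutes, since the best surviving seller is then nearly as good as the best seller overall.

Section \ref{sub:grun} gives the inequality behind both theorems. Section \ref{sub:rule} constructs the scoring rule, and Section \ref{sub:comp} completes the argument.

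\subsection{A Multiproduct Gr\"unbaum Inequality}\label{sub:grun}

Fix distinct qualities $q_1,\dots,q_J$ and draw $\theta$ from $g$. Let $T$ be an integrable random variable that is independent of $\theta$ and has a log-concave distribution function. Put $Z_j=s(q_j,\theta)-T$. For $b\in\R^J$, say that $j$ is \emph{chosen at} $b$ if $Z_j-b_j$ exceeds both zero and $Z_k-b_k$ for every $k\ne j$. Let $D_j(b)$ be the probability of this event.

\begin{proposition}\label{prop:grun}
Let $A_1,\dots,A_J$ be disjoint events on any probability space carrying $(\theta,T)$, with probabilities $w_j>0$. If $P\in\R^J$ satisfies $D_j(P)\le w_j/e$ for every $j$, then
\[\sum_j\E[Z_j\,\I_{A_j}]\le\sum_jw_jP_j.\]
\end{proposition}

When $J=1$, $T=0$ and $w_1=1$, this is the log-concave form of the inequality of \citet{grunbaum}: a level that is exceeded with probability at most $1/e$ is at least the mean.

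To prove it, I follow the path $b(\lambda)$ along which all choice probabilities shrink in proportion, so that $D(b(\lambda))=e^{-\lambda}w$. Each $D_j$ is log-concave and the qualities are substitutes. Together these facts make every coordinate of $b(\lambda)$ concave. The left side is at most the average of $w\cdot b(\lambda)$ over a standard exponential $\lambda$, and Jensen's inequality bounds this average by $w\cdot b(1)$.

\subsection{Choosing the Scoring Rule}\label{sub:rule}

By Lemma \ref{lem:eq}(a) with $P=0$, the surplus $S(\theta_1)$ has a continuous distribution function. Let $R$ be that function evaluated at $S(\theta_1)$. Thus $R$ is seller $1$'s efficiency rank, and it is uniform on $[0,1]$. Both benchmarks have the form $(N/e)\,\E[x(R)S(\theta_1)^+]$. We obtain $\FB_n$ and $\E[\FB_B]$, respectively, from
\begin{equation}\label{eq:x}
x_1(r)=\frac{en}{N}\,r^{n-1}\qquad\text{and}\qquad x_2(r)=\Big(1-\frac{1-r}{e}\Big)^{N-1}.
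\end{equation}
Indeed, $r^{n-1}$ is the probability that rank $r$ beats $n-1$ rivals, and $x_2(r)$ is the probability that it beats all surviving rivals.

Given a markdown, let $\xi=F(\max_{i\ge2}u_i)^{N-1}$. This variable is uniform on $[0,1]$ and independent of $\theta_1$. Define
\[\Delta(P,x)=\E\,u_{(2)}^+-\frac Ne\,\E\big[\tau\,\I\{\xi\le x(R)\}\big].\]

\begin{proposition}\label{prop:rule}
Let $Q$ be finite and let $x:[0,1]\to[0,1]$ be measurable. There is a markdown $P$ such that
\[\Pi_N(P)\ge\frac Ne\,\E[x(R)S(\theta_1)^+]+\Delta(P,x).\]
\end{proposition}

The markdown is constructed as follows. Let $\Theta_j$ be the set of types for which $S(\theta)>0$ and $q_j$ is the unique efficient quality. Put $w_j=\E[x(R)\,\I\{\theta_1\in\Theta_j\}]$. Exclude the qualities with $w_j=0$, and on the others solve the convex program
\begin{equation}\label{eq:program}
\min_{P\ge0}\ \ \E\Big[\max_{i,j}\,(s(q_j,\theta_i)-P_j)^+\Big]+\frac Ne\sum_jw_jP_j.
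\end{equation}

For $x=x_1$, the number $Nw_j/e$ is the probability that a fully informed buyer with $n$ sellers buys quality $q_j$. The program then has a simple meaning: \emph{mark down each quality until it wins no more often among $N$ sellers than it would under full information among $n$.}

\subsection{What Competition Pays}\label{sub:comp}

It remains to sign $\Delta$. The next lemma does so for every markdown, so I need no information about the pseudotype distribution that \eqref{eq:program} produces.

\begin{lemma}\label{lem:comp}
For every markdown $P$:
\begin{enumerate}
\item[(a)] $\Delta(P,x_1)\ge0$ whenever $N\ge en+4$;
\item[(b)] $\Delta(P,x_2)\ge0$.
\end{enumerate}
\end{lemma}

Part (b) compares tail probabilities level by level. Part (a) needs more, because its benchmark retains $n$ sellers for certain and the lower tail of the pseudotype matters. Log-concavity of $F$ makes the pseudotype a convex function of its log rank. Both terms of $\Delta$ then become expectations of one increasing convex function, evaluated at explicit sums of exponential variables.

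\begin{proof}[Proof of Theorems \ref{thm:bk} and \ref{thm:thin}]
The functions in \eqref{eq:x} take values in $[0,1]$ under the respective hypotheses. For finite $Q$, combine Proposition \ref{prop:rule} with Lemma \ref{lem:comp}.

For general $Q$, take increasing finite subsets $Q_k$ whose union is dense. A markdown on $Q_k$, extended by $\infty$, is a markdown on $Q$. By continuity, $\max_{q\in Q_k}s(q,\theta)$ increases to $S(\theta)$. Monotone convergence shows that each benchmark computed on $Q_k$ tends to its value on $Q$. Hence $\sup_P\Pi_N(P)$ is at least the benchmark, and the supremum is attained by Lemma \ref{lem:eq}(c).
\end{proof}

\section{Sharpness}\label{sec:sharp}

The constant $e$ cannot be improved by any mechanism.

\begin{proposition}\label{prop:sharp}
There is a log-concave environment in which $\OPT_N<\FB_n$ whenever $N\le en$. There is another in which $\OPT_N=\E[\FB_B]$ for every $N$.
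\end{proposition}

The next result shows why the multidimensional construction is needed. In its example, seven sellers suffice to reach $\FB_1$ under the rule of Theorem \ref{thm:bk}. No fixed number suffices under the true preferences and a reserve.

\begin{proposition}\label{prop:truth}
Let $(m,f)$ be uniform on $[0,1]^2$, and let $Q=[0,M^2]$ and $V(q)=2\sqrt q$, where $M>1$. Then $\FB_1\ge\log M-1$, while $\Pi_N(P)\le N$ for every constant markdown $P$.
\end{proposition}

Finally, some restriction on $g$ is necessary even if the benchmark is lowered from the first best to the optimal mechanism. This follows from the separation between lotteries and deterministic pricing of \citet{hn}.

\begin{proposition}\label{prop:hn}
Let $Q=[0,1]$ and let $V$ be constant. For every $N$ and $\epsilon>0$, there is a density $g$ on $\R^2$ with bounded support, not required to be log-concave, such that $\sup_P\Pi_N(P)<\epsilon\,\OPT_1$.
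\end{proposition}

\section{Discussion}

\textbf{Asymmetric and correlated sellers.} Because Theorem \ref{thm:bk} holds in every dimension, it can be applied to a whole market at once. Consider $n$ sellers with their own quality sets and valuations $V_i$, and suppose that their types have a jointly log-concave density. Treat them as one composite seller whose quality set is the disjoint union of theirs. His fixed cost is $f_1$, and his other cost parameters are the $m_i$ and the differences $f_i-f_1$ for $i\ge2$.

Since $7\ge e+4$, Theorem \ref{thm:bk} supplies seller-specific markdowns under which seven independent composite sellers yield the first-best surplus of one. Now run the second-score auction with these markdowns among the $7n$ individual sellers. The winner and his quality are unchanged, and the second-highest score can only rise. Thus seven independent copies of any such market give the buyer the first-best surplus of the original, in dominant strategies.

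\textbf{What the buyer must know.} The sellers need two moments, but the buyer uses $g$ to set the rule. No fixed markdown can replace this step, even with a single quality. Let $S=\sigma(X-L)$, with $X$ standard exponential and $L\ge0$, so that $\FB_1=\sigma e^{-L}$. If $P=0$, then $\Pi_N\le N^2\sigma e^{-2L}$, which is below $\FB_1$ for large $L$. If $0<P<\infty$ and $L=0$, then $\Pi_N\le N(P+\sigma)e^{-P/\sigma}$, which is below $\FB_1$ for small $\sigma$.

\textbf{Open questions.} The factor $e$ is sharp against the first best. A smaller factor may suffice against $\OPT_n$, and I have not determined the best one. I have also not determined the best additive constant in Theorem \ref{thm:bk}.

\appendix

\section{Proofs from Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
(a) We have $u(m,f)=h(m)-f$, where
\[h(m)=\max_q\,[V(q)-P(q)-m\cdot q].\]
The maximum is attained by upper semicontinuity, and $h$ is finite, convex and Lipschitz. Every maximizer $q$ satisfies $-q\in\partial h(m)$, so the maximizer is unique for almost every $m$. Each level set of $u$ is a graph over $m$ and has measure zero. Hence $F$ is continuous.

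(b) This is the reduction of \citet{ac08}. A seller who wins with quality $q$ and score $\sigma$ earns $s(q,\theta)-P(q)-\sigma$. Whatever score he bids, $q_P(\theta)$ is therefore an optimal quality, and he earns $u(\theta)-\sigma$ on winning. The choice of score is a first-price auction with independent, identically distributed, atomless values $u_i$ and a reserve of zero. Formula \eqref{eq:bid} is its standard symmetric equilibrium.

Up to null events, seller $1$ wins exactly when $u_1>\tau$, and the buyer then receives $P(q)+\sigma$. Substituting \eqref{eq:bid} gives the first line of \eqref{eq:pay}. The winner's hurdle is $u_{(2)}^+$, and $u_{(2)}^+=0$ when there is no winner. This gives the second line.

(c) Since $u$ is convex, $\I\{u(\theta)\le t\}g(\theta)$ is log-concave in $(t,\theta)$. Pr\'ekopa's theorem shows that $F$ is log-concave. So is $F(t)^{N-1}\I\{t\ge0\}$, the distribution function of $\tau$.

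It remains to prove attainment. On the event $u_1>\tau$ we have
\begin{equation}\label{eq:dom}
0\le\min P\le P(q_P(\theta_1))+\tau<S(\theta_1).
\end{equation}
Thus $0\le\Pi_N(P)\le N\,\E[S\,\I\{S>\min P\}]$. If the supremum is zero, there is nothing to prove. Otherwise this bound shows that $\min P_k$ stays bounded along a maximizing sequence $(P_k)$.

I use two standard facts about $\Gamma$-convergence on a compact metric space \citep[Chapters 6--8]{dalmaso}. Every sequence of functions with values in $[0,\infty]$ has a subsequence that $\Gamma$-converges to a lower semicontinuous function with values in $[0,\infty]$. After any fixed continuous function is added, minimum values converge along this subsequence, and cluster points of minimizers minimize the limit.

Pass to such a subsequence, with limit $P$. Then $\min P<\infty$, so $P$ is a markdown. Adding $-s(\cdot,\theta)$ shows that the pseudotypes $u^k(\theta)$ under $P_k$ converge to the pseudotype $u(\theta)$ under $P$. By (a), $q_{P_k}(\theta)\to q_P(\theta)$ almost surely. Consequently,
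\[P_k(q_{P_k}(\theta))=s(q_{P_k}(\theta),\theta)-u^k(\theta)\longrightarrow P(q_P(\theta))\quad\text{almost surely}.\]
Since $\Pr(u_1=\tau)=0$, the integrand in the first line of \eqref{eq:pay} converges almost surely. It is dominated by $S(\theta_1)^+$, by \eqref{eq:dom}. Hence $\Pi_N(P_k)\to\Pi_N(P)$.
\end{proof}

\section{Proofs from Section \ref{sub:grun}}

\begin{proof}[Proof of Proposition \ref{prop:grun}]
Each $s(q_j,\cdot)$ is a nonconstant affine function, as is the difference of any two of them. For every $b$, ties among $0,Z_1-b_1,\dots,Z_J-b_J$ therefore have probability zero. By dominated convergence, the convex function
\[C(b)=\E\Big[\max_j\,(Z_j-b_j)^+\Big]\]
is continuously differentiable, with $\nabla C=-D$.

\emph{Step 1: two properties of $D$.} Let $K$ be the distribution function of $T$. Then
\[D_j(b)=\int\I\{s(q_j,\theta)-b_j\ge s(q_k,\theta)-b_k\ \text{for all }k\}\;K\big(s(q_j,\theta)-b_j\big)\,g(\theta)\,d\theta.\]
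The integrand is log-concave in $(b,\theta)$, so $D_j$ is log-concave.

The second property is the comparison
\begin{equation}\label{eq:iso}
D_j(b)<D_j(b')\ \text{for all }j\quad\Longrightarrow\quad b_j\ge b'_j\ \text{for all }j.
\end{equation}
To see this, suppose that $I=\{j:b_j<b_j'\}$ is nonempty. If $j\in I$ is chosen at $b'$, then at $b$ it still beats zero and every $k\notin I$. Almost surely, some member of $I$ is then chosen at $b$. So $\sum_{j\in I}D_j(b)\ge\sum_{j\in I}D_j(b')$, which contradicts the premise.

\emph{Step 2: the path.} For $t\in(0,1)$, let
\[\Gamma(t)=\min_{b\in\R^J}\,[C(b)+t\,w\cdot b].\]
To see that the minimum exists, put $\mu=\max_j(-b_j)^+$, so that $b_j+\mu\ge0$ for all $j$. We have $C(b)\ge\mu-\E\max_j|Z_j|$ and $\sum_jw_j\le1$. Therefore
\[C(b)+t\,w\cdot b\ge(1-t)\mu+t\sum_jw_j(b_j+\mu)-\E\max_j|Z_j|,\]
and the right side tends to infinity with $|b|$. For each $\lambda>0$, pick a minimizer $b(\lambda)$ at $t=e^{-\lambda}$. The first-order condition is $D(b(\lambda))=e^{-\lambda}w$. By \eqref{eq:iso}, each coordinate of $b(\lambda)$ is nondecreasing.

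\emph{Step 3: concavity of the path.} Let $\lambda=\alpha\lambda_0+(1-\alpha)\lambda_1$, where $\alpha\in[0,1]$ and $\lambda_0,\lambda_1>0$. For $\delta>0$, put
\[\bar b=\alpha\,b(\lambda_0+\delta)+(1-\alpha)\,b(\lambda_1+\delta).\]
Log-concavity gives
\[D_j(\bar b)\ge e^{-\lambda-\delta}w_j>D_j(b(\lambda+2\delta))\quad\text{for every }j.\]
By \eqref{eq:iso}, $b(\lambda+2\delta)\ge\bar b$. Letting $\delta\downarrow0$ shows that the right limit $b^*(\lambda)=b(\lambda+)$ is concave in each coordinate. It is therefore continuous on $(0,\infty)$. Monotonicity gives $b^*(\lambda-\delta)\le b(\lambda)\le b^*(\lambda)$ for small $\delta>0$, so $b=b^*$. Thus $b$ is continuous and concave in each coordinate.

For $\lambda<1$, the hypothesis gives $D_j(P)<e^{-\lambda}w_j$ for all $j$. Hence $P\ge b(\lambda)$ by \eqref{eq:iso}, and by continuity,
\begin{equation}\label{eq:Pb}
P\ge b(1).
\end{equation}

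\emph{Step 4: integration.} The function $\Gamma$ is a minimum of affine functions, so it is concave. It has the supergradient $w\cdot b(-\log t)$ at $t$. This supergradient is continuous in $t$, so it equals $\Gamma'(t)$.

At $b=b(-\log t)$ we have
\[\Gamma(t)=C(b)+D(b)\cdot b=\sum_j\E\big[Z_j\,\I\{j\text{ is chosen at }b\}\big].\]
The probability that anything is chosen is at most $t$, and the $Z_j$ are integrable. Hence $\Gamma(0+)=0$.

Let $\gamma$ be a supergradient of the concave function $w\cdot b(\lambda)$ at $\lambda=1$. Then
\[\Gamma(t)\le\int_0^t\big[w\cdot b(1)+\gamma(-\log r-1)\big]\,dr=t\,w\cdot b(1)-\gamma\,t\log t.\]

Write $\Sigma=\sum_j\E[Z_j\I_{A_j}]$. Because the $A_j$ are disjoint, $\Sigma\le C(b)+w\cdot b$ for every $b$. Multiplying by $t$ and using $C\ge0$ gives $t\Sigma\le\Gamma(t)$. Therefore $\Sigma\le w\cdot b(1)-\gamma\log t$. Let $t\uparrow1$ and apply \eqref{eq:Pb}.
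\end{proof}

\section{Proofs from Sections \ref{sub:rule} and \ref{sub:comp}}

\begin{proof}[Proof of Proposition \ref{prop:rule}]
If every $w_j$ is zero, then $\E[x(R)S(\theta_1)^+]=0$. Any markdown then works, since $\Pi_N(P)\ge\E\,u_{(2)}^+\ge\Delta(P,x)$. Otherwise, set $P_j=\infty$ where $w_j=0$, and let $j$ range over the remaining qualities.

The objective in \eqref{eq:program} is continuous and coercive on the nonnegative orthant, so it has a minimizer $P$. Ties have probability zero. The first term of the objective is therefore differentiable, and its $j$th partial derivative at $P$ is $-W_j$, where $W_j$ is the probability that the auction buys quality $q_j$. The first-order conditions say that
\[W_j\le\frac Ne\,w_j,\qquad\text{with equality if }P_j>0.\]
Together with \eqref{eq:pay}, they give
\begin{equation}\label{eq:kkt}
\Pi_N(P)=\sum_jP_jW_j+\E\,u_{(2)}^+=\frac Ne\,w\cdot P+\E\,u_{(2)}^+.
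\end{equation}

Now compute the hurdle $\tau$ under this $P$, and hold this random variable fixed. It is integrable and independent of $\theta_1$, and its distribution function is log-concave by Lemma \ref{lem:eq}(c). So we may use Proposition \ref{prop:grun} with $\theta=\theta_1$ and $T=\tau$. In that notation, $D_j(P)$ is the probability that seller $1$ wins with quality $q_j$. By symmetry,
\[D_j(P)=W_j/N\le w_j/e.\]

Take
\[A_j=\{\theta_1\in\Theta_j,\ \xi\le x(R)\}.\]
These events are disjoint. Since $\xi$ is uniform and independent of $\theta_1$, we have $\Pr(A_j)=w_j$. The corresponding events for excluded qualities are null. On $A_j$ we have $Z_j=S(\theta_1)-\tau$. Proposition \ref{prop:grun} and $\tau\ge0$ now give
\begin{align*}
w\cdot P&\ge\E\big[(S(\theta_1)-\tau)\,\I\{S(\theta_1)>0,\ \xi\le x(R)\}\big]\\
&\ge\E[x(R)S(\theta_1)^+]-\E\big[\tau\,\I\{\xi\le x(R)\}\big].
\end{align*}
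Substituting this into \eqref{eq:kkt} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
(a) I first check that $N\ge en+4$ implies
\begin{equation}\label{eq:num}
\log\frac{N}{en}\ge\frac1n-\frac1N.
\end{equation}
For $n\ge2$, the expression $n\log(1+4/(en))$ is increasing in $n$. It is therefore at least $2\log(1+2/e)$, which exceeds $1$. For $n=1$ we have $N\ge7$, and $\log N+1/N\ge\log7+1/7>2$.

For $z<0$, define
\[\psi(z)=\min\{t\ge0:(N-1)\log F(t)\ge z\}.\]
This function is finite, nonnegative and nondecreasing. Its epigraph is convex because $\log F$ is concave, so $\psi$ is convex. Almost surely, $u_i^+=\psi((N-1)\log F(u_i))$ for each $i$, and hence $\tau=\psi(\log\xi)$.

Let $X_1,X_2$ be independent standard exponential variables, and put
\[\alpha=1-\frac1N,\qquad\beta=1-\frac1n,\qquad c=\frac{en}{N}.\]
The variables $-\log F(u_i)$ are independent standard exponentials. Their second-smallest value has the law of $X_1/N+X_2/(N-1)$. Therefore
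\begin{equation}\label{eq:first}
\E\,u_{(2)}^+=\E\,\psi(-\alpha X_1-X_2).
\end{equation}

The event $\{\xi\le cR^{n-1}\}$ has probability $c/n=e/N$. Conditional on it, $R$ has density $nr^{n-1}$, so $R^n$ is uniform. Under the same conditioning, $\xi/(cR^{n-1})$ is uniform and independent of $R$. The conditional law of $\log\xi$ is thus that of $\log c-\beta X_1-X_2$, and
\begin{equation}\label{eq:second}
\frac Ne\,\E\big[\tau\,\I\{\xi\le x_1(R)\}\big]=\E\,\psi(\log c-\beta X_1-X_2).
\end{equation}

Inequality \eqref{eq:num} says that $\log c\le-(\alpha-\beta)$. Since $0\le\beta<\alpha$, it follows that
\[\log c-\beta X_1-X_2\le\frac\beta\alpha\,(-\alpha X_1-X_2)+\Big(1-\frac\beta\alpha\Big)(-\alpha-X_2).\]
By monotonicity and convexity of $\psi$, the right side of \eqref{eq:second} is at most
\[\frac\beta\alpha\,\E\,\psi(-\alpha X_1-X_2)+\Big(1-\frac\beta\alpha\Big)\E\,\psi(-\alpha-X_2).\]
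Because $\E X_1=1$, Jensen's inequality gives $\E\,\psi(-\alpha-X_2)\le\E\,\psi(-\alpha X_1-X_2)$. So \eqref{eq:second} is at most \eqref{eq:first}, which is the claim.

(b) Fix $t\ge0$ and let $y=F(t)$. The events $\{\tau>t\}$ and $\{\xi>y^{N-1}\}$ agree up to a null set. With the substitution $z=1-(1-r)/e$,
\begin{align*}
\frac Ne\Pr\big(\tau>t,\ \xi\le x_2(R)\big)
&=\frac Ne\int_0^1\big(x_2(r)-y^{N-1}\big)^+dr\\
&=N\int_{1-1/e}^1\big(z^{N-1}-y^{N-1}\big)^+dz\\
&\le N\int_y^1\big(z^{N-1}-y^{N-1}\big)\,dz\\
&=1-y^N-Ny^{N-1}(1-y)\\
&=\Pr(u_{(2)}>t).
\end{align*}
Integrating over $t\ge0$ proves the claim.
\end{proof}

\section{Proofs from Section \ref{sec:sharp}}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $Q=\{0\}$, so that $m$ is irrelevant, and draw $m$ independently of $f$ from any log-concave density. Let $S=V(0)-f=L+X$, where $X$ is standard exponential. This is a one-dimensional auction with virtual surplus $S-1$. By \citet{myerson},
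\[\OPT_N=\E\max_{i\le N}\,(S(\theta_i)-1)^+.\]

Take $L=1$ and write $H_k=\sum_{i\le k}1/i$. Then $\OPT_N=H_N$ and $\FB_n=1+H_n$. If $n<N\le en$, then $H_N-H_n<\log(N/n)\le1$, so $\OPT_N<\FB_n$. The case $N\le n$ is immediate.

Now take $L=0$. The variable $(S-1)^+$ is positive with probability $1/e$, and conditional on being positive it has the law of $S$. Hence $\OPT_N=\E[\FB_B]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:truth}]
We have $S\le1/m$ for all $m>0$, and $S=1/m-f$ when $m\ge1/M$. Thus
\[\FB_1\ge\int_{1/M}^1\Big(\frac1m-1\Big)\,dm\ge\log M-1,\]
and $t\Pr(S>t)\le1$ for all $t\ge0$. If $P$ is the constant $r$, then \eqref{eq:pay} and the independence of $\tau$ and $\theta_1$ give
\[\Pi_N(P)=N\,\E\big[(r+\tau)\,\I\{S(\theta_1)>r+\tau\}\big]\le N.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hn}]
For a nonnegative random vector $v=(v_1,v_2)$, let $\rho$ be the optimal revenue from selling two goods to one additive consumer with these values. Let
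\[\kappa=\sup_{t\ge0}\,t\Pr(v_1+v_2\ge t)\]
be the optimal revenue from pricing the bundle. By Theorem A of \citet{hn}, the ratio $\kappa/\rho$ can be made arbitrarily small with $v\in[0,1]^2$.

The same holds with a density of bounded support. Add independent noise that is uniform on $[0,\eta]^2$, which raises $\kappa$ by at most $2\eta$. Take a nearly optimal closed menu that contains the null option, and multiply its prices by $1-\sqrt\eta$. Adding the incentive constraints of an original type and his perturbation shows that the undiscounted price of the chosen option falls by at most $2\sqrt\eta$. So the loss in $\rho$ vanishes with $\eta$. Fix such a density with $4N\kappa<\epsilon\rho$.

Set $f=V-v_1$ and $m=v_1-v_2$, so that $s(q,\theta)=(1-q)v_1+qv_2$. A menu option with allocation $(a_1,a_2)\in[0,1]^2$ and price $t$ becomes a procurement lottery as follows. The seller supplies $q=0$ with probability $a_1/2$ and $q=1$ with probability $a_2/2$. The transfer is set to leave the buyer an expected payoff of $t/2$. The seller's payoff from each option is half the consumer's, so $\OPT_1\ge\rho/2$.

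Now fix a markdown $P$, and let $P_0=\min P$ and $y=v_2-v_1$. The function $h(y)=\max_q[qy-P(q)]$ is convex with slopes in $[0,1]$, and $h(0)=-P_0$. Its distributional second derivative $\nu$ is a measure of total mass at most one. Wherever $h$ is differentiable,
\[0\le P(q_P(\theta))-P_0=yh'(y)-h(y)+h(0)\le\int|z|\,\I\{|z|\le|y|\}\,d\nu(z).\]
Since $|y|\le v_1+v_2$, the right side has expectation at most $\kappa$.

Seller $1$ wins only if his $v_1+v_2$ is at least $P_0+\tau$. Conditioning on $\tau$ gives
\[\E\big[(P_0+\tau)\,\I\{u_1>\tau\}\big]\le\kappa.\]
By \eqref{eq:pay}, every markdown therefore satisfies $\Pi_N(P)\le2N\kappa$, and $2N\kappa<\epsilon\rho/2\le\epsilon\,\OPT_1$.
\end{proof}

\end{document}
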